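\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hardy inequalities with homogeneous weights]
{A short proof of the sharp Hardy inequality with homogeneous weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Hardy inequality of
Hoffmann-Ostenhof and Laptev, for the full range of exponents and with the sharp
constant. The sharp estimate on the sphere behind this inequality is proved
rather than quoted. A reflection shows that a minimizer is a monotone function of
one variable, and a single differential identity shows that it is constant.
\end{abstract}

\maketitle

\section{Introduction}

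\noindent
For $d\ge3$, Hardy's inequality states that
\begin{equation}\label{hardy}
\int_{\mathbb R^d}|\nabla u|^2\,dx\ge\frac{(d-2)^2}{4}
\int_{\mathbb R^d}\frac{|u|^2}{|x|^2}\,dx,\qquad u\in C_0^\infty(\mathbb R^d),
\end{equation}
and its constant cannot be increased. Hoffmann-Ostenhof and Laptev \cite{HL}
showed that the same constant works for the weights $\Phi(x/|x|)\,|x|^{-2}$,
provided that a suitable $L^p$-mean of $\Phi$ equals one. While \eqref{hardy}
follows by completing a square, their theorem rests on a sharp result about the
sphere. The aim of this note is to prove the theorem, including that result, by
a short argument.

\medskip
\noindent
We write $d\vartheta$ for the surface measure on $\mathbb S^{d-1}$ and
$\|\cdot\|_p$ for the norm of $L^p(\mathbb S^{d-1},d\vartheta)$. The weight
$\Phi$ is always assumed not to vanish almost everywhere. The main result of
\cite{HL} is the following.

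\begin{theorem}[{\cite[Theorem 1.1]{HL}}]\label{main}
Suppose that $d\ge3$, that
\begin{equation}\label{pd}
p\ge p_d:=\frac{(d-2)^2}{2(d-1)}+1,
\end{equation}
and that $0\le\Phi\in L^p(\mathbb S^{d-1})$. Then every
$u\in C_0^\infty(\mathbb R^d)$ satisfies
\begin{equation}\label{mainineq}
\int_{\mathbb R^d}|\nabla u|^2\,dx\ge
\frac{(d-2)^2}{4}\,\frac{|\mathbb S^{d-1}|^{1/p}}{\|\Phi\|_p}
\int_{\mathbb R^d}\frac{\Phi(x/|x|)}{|x|^2}\,|u|^2\,dx.
\end{equation}
\end{theorem}

\begin{remark}
The constant is best possible, since $\Phi\equiv1$ gives \eqref{hardy}.
\end{remark}

\noindent
The same argument gives the companion result for smaller $p$.

\begin{theorem}[{\cite[Theorem 1.4]{HL}}]\label{main2}
Suppose that $d\ge3$, $p>1$, $(d-1)/2\le p<p_d$ and
$0\le\Phi\in L^p(\mathbb S^{d-1})$. Put $\nu_0=2(d-1)(p-1)/(d-2)^2$. Then every
$u\in C_0^\infty(\mathbb R^d)$ satisfies
$$
\int_{\mathbb R^d}|\nabla u|^2\,dx\ge\frac{(d-2)^2}{4}\int_{\mathbb R^d}
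\Big(1-\nu_0+\nu_0\,\frac{|\mathbb S^{d-1}|^{1/p}}{\|\Phi\|_p}\,\Phi(x/|x|)\Big)
\frac{|u|^2}{|x|^2}\,dx.
$$
\end{theorem}

\medskip
\noindent
The proof in \cite{HL} separates variables and quotes an eigenvalue bound of
Dolbeault, Esteban and Laptev \cite{DEL}. That bound comes from the sharp
Sobolev inequality on the sphere, Theorem \ref{sphere} below. Roy \cite{R}
replaces the eigenvalue bound by H\"older's inequality, as we shall, but also
quotes the inequality on the sphere, which is where the difficulty lies.

Bidaut-V\'eron and V\'eron \cite{BV} proved that inequality with the Bochner
formula, and Beckner \cite{B} derived it from the sharp
Hardy--Littlewood--Sobolev inequality. The Bochner computation has since been
reorganized by means of invariant tensors \cite{MW} and of nonlinear flows; see
\cite{BD} for a recent version. The most elementary proof known to us, and the
closest to ours, is that of Dolbeault, Esteban, Kowalczyk and Loss
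\cite[Section 3]{DEKL}. They symmetrize a minimizer and write it as an
undetermined power of a new function. They then test the resulting equation
against two multipliers, transform the outcome into a quadratic form by two
integral identities, and show by a discriminant analysis that some power makes
the form positive. Their heat flow argument, which needs no such choice, does
not reach $p=p_d$; see Remark \ref{endpoint}.

We also reduce the problem to one variable, but we use the fact that the
minimizer is \emph{monotone} in that variable. The whole computation then
consists of differentiating the Euler--Lagrange equation once and multiplying by
an integrating factor (Lemma \ref{ode}). There is no Bochner formula, no
quadratic form and no parameter to optimize. Besides calculus, we use only the
Sobolev and Rellich--Kondrachov embeddings with unspecified constants, linear
elliptic regularity and the strong maximum principle. In exchange, the argument
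treats only minimizers on the round sphere, whereas \cite{BV} treats all positive
solutions on a class of manifolds.

The plan of combining a monotone minimizer with an identity of Kazdan--Warner
type was used by Hang and Yang \cite{HY} for the Paneitz operator on
$\mathbb S^3$. The reflection argument is the polarization method of
\cite{BT,BWW}. The function $g$ in Lemma \ref{ode} is a one-dimensional form of
the trace-free tensor in Obata-type arguments \cite{O,GS,MW}. We have not found
the resulting proof of Theorem \ref{sphere} in the literature.

\section{Auxiliary statements}

\noindent
In this section $n=d-1\ge2$, and the numbers $q$ and $\lambda$ satisfy
\begin{equation}\label{q}
q>2,\qquad (n-2)\,q<2n,\qquad \lambda=\frac{n}{q-2}.
\end{equation}
We denote by $\nabla_\vartheta$ and $\Delta_\vartheta$ the gradient and the
Laplace--Beltrami operator on $\mathbb S^n$.

\begin{theorem}[\cite{BV,B}]\label{sphere}
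For all $w\in H^1(\mathbb S^n)$,
\begin{equation}\label{sob}
E(w):=\int_{\mathbb S^n}\big(|\nabla_\vartheta w|^2+\lambda|w|^2\big)\,d\vartheta
\ge\lambda\,|\mathbb S^n|^{1-2/q}\,\|w\|_q^2.
\end{equation}
\end{theorem}

\noindent
We deduce this from the following lemma.

\begin{lemma}\label{ode}
Let $\mu\in\mathbb R$ and let $v$ be a smooth, positive, non-decreasing solution of
\begin{equation}\label{eq1}
(1-z^2)\,v''-nz\,v'=(\lambda-\mu v^{q-2})\,v,\qquad -1<z<1,
\end{equation}
such that $v$, $1/v$ and $v'$ are bounded. Then $v$ is constant.
\end{lemma}

\begin{proof}
Since $n+\lambda=(q-1)\lambda$, the derivative of \eqref{eq1} is
\begin{equation}\label{eq2}
(1-z^2)\,v'''-(n+2)z\,v''=(q-1)(\lambda-\mu v^{q-2})\,v'.
\end{equation}
Multiply \eqref{eq2} by $v$ and subtract \eqref{eq1} multiplied by $(q-1)v'$.
The right hand sides cancel, leaving
\begin{equation}\label{eq3}
(1-z^2)\big(vv'''-(q-1)v'v''\big)=(n+2)\,z\,g,
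\end{equation}
where
$$
g=vv''-\beta\,(v')^2,\qquad \beta=\frac{n(q-1)}{n+2}>0.
$$
By \eqref{q}, the number $\kappa=q-2\beta=\dfrac{2n-(n-2)q}{n+2}$ is positive.
Using \eqref{eq3} and $v''=(g+\beta(v')^2)/v$, we obtain
\begin{align*}
g'&=\big(vv'''-(q-1)v'v''\big)+\kappa\,v'v''\\
&=\Big(\frac{(n+2)z}{1-z^2}+\kappa\,\frac{v'}{v}\Big)\,g
+\kappa\beta\,\frac{(v')^3}{v}.
\end{align*}
This linear equation for $g$ has the integrating factor
$m=(1-z^2)^{(n+2)/2}\,v^{-\kappa}$, so
\begin{equation}\label{key}
(mg)'=\kappa\beta\,m\,\frac{(v')^3}{v}\ge0.
\end{equation}
By \eqref{eq1} the function $(1-z^2)v''$ is bounded, and therefore $mg\to0$ as
$z\to\pm1$. Being monotone, $mg$ vanishes identically. Now \eqref{key} gives
$v'\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $\mu=\inf\{E(w):\|w\|_q=1\}$. It suffices to show that a constant function
is a minimizer, since then $\mu=\lambda|\mathbb S^n|^{1-2/q}$.

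\medskip
\noindent
{\it Step 1. Minimizers.} This step is standard; compare \cite[Section 4]{LP}.
By \eqref{q} the embedding $H^1(\mathbb S^n)\subset L^q(\mathbb S^n)$ is compact.
Since also $E(|w|)\le E(w)$, there is a non-negative minimizer, and $\mu>0$.
Every non-negative minimizer $V$ is a weak solution of
\begin{equation}\label{EL}
-\Delta_\vartheta V+\lambda V=\mu V^{q-1},
\end{equation}
and is smooth and positive. Indeed, if $V\in L^s$ with $s\ge q$, then
$V\in W^{2,s/(q-1)}$ by elliptic regularity. Sobolev's embedding then lowers
$1/s$ by any amount less than the fixed positive number $2/n-(q-2)/q$, so $V$ is
bounded after finitely many steps. Elliptic regularity now gives $V\in C^2$, the
strong maximum principle gives $V>0$, and hence $V\in C^\infty$.

\medskip
\noindent
{\it Step 2. Monotonicity.} Fix such a minimizer $V$ and a point $e$ where it
attains its maximum. We claim that for $\xi,\eta\in\mathbb S^n$
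\begin{equation}\label{mono}
\xi\cdot e>\eta\cdot e\quad\Longrightarrow\quad V(\xi)\ge V(\eta).
\end{equation}
Let $\sigma$ be the reflection that exchanges $\xi$ and $\eta$. The open
hemisphere $H=\{\vartheta:\vartheta\cdot(\xi-\eta)>0\}$ contains both $\xi$ and
$e$. Define a Lipschitz function $W$ by
$$
W=\max(V,V\circ\sigma)\ \text{ on }H,\qquad
W=\min(V,V\circ\sigma)\ \text{ on }\mathbb S^n\setminus H.
$$
On almost every pair $\{\vartheta,\sigma\vartheta\}$, the values of
$(W,|\nabla_\vartheta W|)$ are those of $(V,|\nabla_\vartheta V|)$, possibly
interchanged. Thus $W$ is also a non-negative minimizer, and by Step 1 it is a
smooth solution of \eqref{EL}. In $H$ we have
$$
W-V\ge0,\qquad(-\Delta_\vartheta+\lambda)(W-V)=\mu\,(W^{q-1}-V^{q-1})\ge0.
$$
Moreover $W(e)=V(e)$ by the choice of $e$. The strong maximum principle gives
$W=V$ in $H$, and evaluating at $\xi$ proves \eqref{mono}.

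\medskip
\noindent
{\it Step 3. Conclusion.} By continuity, \eqref{mono} extends to
$\xi\cdot e\ge\eta\cdot e$. Hence $V(\vartheta)=v(z)$, where $z=\vartheta\cdot e$
and $v$ is non-decreasing. For such functions
$\Delta_\vartheta V=(1-z^2)v''-nzv'$, so \eqref{EL} becomes \eqref{eq1}. The
function $f(t)=v(\cos t)$ is the restriction of $V$ to a great circle. It is
therefore smooth and positive, and by symmetry $f'(0)=f'(\pi)=0$. Consequently
$v$, $1/v$ and $v'(\cos t)=-f'(t)/\sin t$ are bounded, and Lemma \ref{ode} shows
that $V$ is constant.
\end{proof}

\begin{corollary}\label{cor}
Suppose that $1<p<\infty$, $p\ge(d-1)/2$, $0\le\Phi\in L^p(\mathbb S^{d-1})$ and
$0\le\alpha\le(d-1)(p-1)/2$. Put $c=|\mathbb S^{d-1}|^{1/p}\,\|\Phi\|_p^{-1}$.
Then for all $u\in C_0^\infty(\mathbb R^d)$
\begin{equation}\label{general}
\int_{\mathbb R^d}|\nabla u|^2\,dx\ge\int_{\mathbb R^d}
\Big(\frac{(d-2)^2}{4}-\alpha+\alpha\,c\,\Phi(x/|x|)\Big)\frac{|u|^2}{|x|^2}\,dx.
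\end{equation}
\end{corollary}

\begin{proof}
Take $q=2p/(p-1)$, so that $1-2/q=1/p$ and $\lambda=(d-1)(p-1)/2$. If $p>n/2$,
then \eqref{q} holds and so does \eqref{sob}. If $p=n/2>1$, then \eqref{sob}
follows for smooth $w$ by letting the exponent increase to $2n/(n-2)$.

By H\"older's inequality, $\int\Phi|w|^2\,d\vartheta\le\|\Phi\|_p\|w\|_q^2$.
Together with $\alpha\le\lambda$ and \eqref{sob}, this gives
\begin{equation}\label{angular}
\int_{\mathbb S^n}|\nabla_\vartheta w|^2\,d\vartheta
\ge\frac{\alpha}{\lambda}\int_{\mathbb S^n}|\nabla_\vartheta w|^2\,d\vartheta
\ge\alpha\int_{\mathbb S^n}(c\,\Phi-1)\,|w|^2\,d\vartheta.
\end{equation}
Write $x=r\vartheta$, so that
$|\nabla u|^2=|\partial_ru|^2+r^{-2}|\nabla_\vartheta u|^2$. For fixed
$\vartheta$, an integration by parts yields
\begin{equation}\label{radial}
\int_0^\infty\Big(|\partial_ru|^2-\frac{(d-2)^2}{4r^2}\,|u|^2\Big)r^{d-1}dr
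=\int_0^\infty\Big|\partial_ru+\frac{d-2}{2r}\,u\Big|^2r^{d-1}dr\ge0.
\end{equation}
Integrate \eqref{radial} over the sphere, integrate \eqref{angular} with
$w=u(r\,\cdot)$ against $r^{d-3}dr$, and add. The result is \eqref{general}.
\end{proof}

\section{Proofs of the main results}

\noindent
{\it Proof of Theorem \ref{main}.}
For $p=\infty$ the statement follows from \eqref{radial}. Let $p<\infty$. We have
$$
p\ge p_d=\frac{d-1}{2}+\frac{1}{2(d-1)}>\frac{d-1}{2}\ge1,
$$
and \eqref{pd} says precisely that $(d-2)^2/4\le(d-1)(p-1)/2$. Thus Corollary
\ref{cor} applies with $\alpha=(d-2)^2/4$, and \eqref{general} becomes
\eqref{mainineq}. \qed

\medskip
\noindent
{\it Proof of Theorem \ref{main2}.}
Apply Corollary \ref{cor} with $\alpha=(d-1)(p-1)/2=\nu_0\,(d-2)^2/4$. \qed

\begin{remark}\label{endpoint}
The value $p=p_d$ corresponds to $q=(2n^2+2)/(n-1)^2$. The heat flow argument of
\cite[Section 4]{DEKL} requires $q\le(2n^2+1)/(n-1)^2$, so it misses this
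exponent in every dimension. Lemma \ref{ode} needs only $\kappa>0$, that is, a
subcritical exponent.
\end{remark}

\end{document}
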